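# Deconfinement in four-dimensional abelian gauge theories on the Nishimori line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach an independent random phase to each plaquette of $\mathbb Z^4$, and couple a $U(1)$ lattice gauge field to these phases at the matching (Nishimori) temperature. Does the Coulomb phase of Guth, Fröhlich and Spencer survive the disorder? We show that it does. At weak coupling, averaged Wilson loops obey a perimeter law, whose rate we determine to leading order, and the field strength correlations are not summable. For the gauge group $\mathbb Z_n$ with $n$ large, we prove that a massless phase lies between the confined phase and the Higgs phase. Both results rest on an estimator of the flux through a surface, which works for any small independent noise on the $k$-cells of $\mathbb Z^d$ when $d\ge k+2$.

## 1. Introduction

Let $G$ be the circle $U(1)=\mathbb R/2\pi\mathbb Z$ or its subgroup $\mathbb Z_n$ of order $n\ge2$, with elements represented in $(-\pi,\pi]$. A $k$-*cell* of $\mathbb Z^d$ is a pair $(x,I)$, where $x\in\mathbb Z^d$ and $I$ is a set of $k$ coordinate directions. The $2$-cells are called *plaquettes*. A $k$-*form* is a function on $k$-cells. Its coboundary is

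$$\mathsf df(x,I)=\sum_{\mu\in I}(-1)^{\#\{\nu\in I:\,\nu<\mu\}}\big(f(x+e_\mu,I\setminus\mu)-f(x,I\setminus\mu)\big).$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm, and $\partial$ for the adjoint of $\mathsf d$.

Fix $\beta>0$. The disorder $\omega$ is a $G$-valued $2$-form whose values are i.i.d., with density proportional to $e^{\beta\cos w}$ with respect to Haar measure. Given $\omega$ and a box $\Lambda$ centered at the origin, let $\langle\cdot\rangle_\Lambda$ be the Gibbs measure

$$\frac1{Z_\Lambda(\omega)}\exp\Big(\beta\sum_{P\subset\Lambda}\cos F(P)\Big)\,d\theta,\qquad F=\omega+\mathsf d\theta,$$

on $G$-valued $1$-forms $\theta$ in $\Lambda$. Since the same $\beta$ governs $\omega$ and $\theta$, the model is said to be on the **Nishimori line** [18]. A loop $\gamma$ is the boundary $\partial S$ of a finitely supported integer $2$-form $S$, and its Wilson variable is $W_\gamma=e^{i\langle\theta,\gamma\rangle}$. Our subject is the **deconfinement problem:** *for $d=4$ and large $\beta$, is $-\log\mathbf E\langle W_\gamma\rangle$ bounded by a multiple of the length $|\gamma|$, and is the theory massless?*

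This is a question about statistical estimation, because of the following known identity (compare [3, 6, 11, 22]).

**Proposition 1.1.** *Let $\mathcal G$ be the $\sigma$-field generated by $\mathsf d\omega \bmod 2\pi$. For every bounded measurable function $u$ of finitely many plaquette values, $\langle u(F)\rangle_\Lambda$ converges almost surely, as $\Lambda\uparrow\mathbb Z^d$, to $\langle u(F)\rangle:=\mathbf E[u(\omega)\mid\mathcal G]$. In particular, for $\gamma=\partial S$,*

$$\mathbf E\langle W_\gamma\rangle=\mathbf E|\langle W_\gamma\rangle|^2=\mathbf E\,\big|\mathbf E[e^{i\langle\omega,S\rangle}\mid\mathcal G]\big|^2. \tag{1.1}$$

### 1.1. The $U(1)$ theory

Let $\Pi$ be the orthogonal projection onto the closure of $\{\mathsf d\phi:\phi\text{ finitely supported}\}$. The *Coulomb energy* of $\gamma=\partial S$ is $\mathcal E(\gamma)=\|\Pi S\|^2$. For rectangular loops in dimension $d\ge4$, it is comparable to $|\gamma|$. The averaged covariance of the field strength is

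$$\Gamma(P,P')=\mathbf E\big[\langle\sin F(P)\sin F(P')\rangle-\langle\sin F(P)\rangle\langle\sin F(P')\rangle\big].$$

We call the model **massless** if $\sum_{P'}|\Gamma(P,P')|=\infty$.

**Theorem 1.2.** *Let $G=U(1)$ and $d\ge4$. There are constants $\beta_0$ and $C$, depending only on $d$, such that the following hold for $\beta\ge\beta_0$.*

1. *Every rectangular loop $\gamma$ satisfies*
$$\big|\log\mathbf E\langle W_\gamma\rangle+\beta^{-1}\mathcal E(\gamma)\big|\le C\beta^{-2}\mathcal E(\gamma).$$
*In particular, $\mathbf E\langle W_\gamma\rangle\ge e^{-C|\gamma|/\beta}$.*
2. *The model is massless. Moreover, every finitely supported real $2$-form $f$ satisfies*
$$\big|\langle f,\Gamma f\rangle-\beta^{-1}\|\Pi f\|^2\big|\le C\beta^{-2}\|f\|^2.$$

**Remark.** Without disorder, deconfinement was proved by Guth [13] and by Fröhlich and Spencer [9]. The inequality of Messager, Miracle-Solé and Pfister [17] says that phases can only decrease $|\langle W_\gamma\rangle|$. Thus part (1) implies the perimeter law of the pure theory, but the inequality gives nothing in the other direction.

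Garban and Spencer [11] proved long-range order for spin systems on the Nishimori line. They used the synchronization method of Abbe, Massoulié, Montanari, Sly and Srivastava [1] and the unpredictable paths of [4]. The bibliography of [11] announces a companion paper on deconfinement for the $U(1)$ theory on the Nishimori line. We are not aware that a proof has appeared.

### 1.2. The $\mathbb Z_n$ theory — an intermediate phase

Now let $d=4$, $G=\mathbb Z_n$ and $\tau=2\pi/n$. For a rectangular loop $\gamma$ of the dual lattice, let $S^*$ be the integer $2$-form dual to the flat surface spanning $\gamma$. We define the *'t Hooft loop* by

$$H_\gamma=\lim_{\Lambda\uparrow\mathbb Z^4}\mathbf E\sqrt{Z_\Lambda(\omega+\tau S^*)/Z_\Lambda(\omega)}.$$

The limit exists, as we check in Section 5. Without the square root, the expectation would equal $1$.

**Theorem 1.3.** *There are positive constants $\beta_0,c,C$, independent of $n$, such that the following hold for all rectangular loops $\gamma$.*

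1. *If $\beta\ge\beta_0$, then $\mathbf E\langle W_\gamma\rangle\ge e^{-C|\gamma|/\beta}$.*
2. *If $\beta_0\le\beta\le cn^2$, then $H_\gamma\ge e^{-C\beta|\gamma|/n^2}$ and the model is massless.*
3. *If $\beta\le c$, then $\mathbf E\langle W_\gamma\rangle\le e^{-\operatorname{area}(\gamma)}$, and this also holds for $G=U(1)$. If $\beta\ge Cn^2$, then $H_\gamma\le e^{-\operatorname{area}(\gamma)}$.*

For large $n$, the Nishimori line therefore passes through at least three phases. In the middle one, both kinds of loops obey a perimeter law.

**Remark.** The massless phase of the pure $\mathbb Z_n$ theory was established in [9]. The disordered model describes the four-dimensional $\mathbb Z_n$ toric code under random shifts, with $\mathsf d\omega$ as the syndrome [6]. Vijay and Lee [21] studied an analogous intermediate phase of the two-dimensional code. Part (3) follows from standard surface counting, as in [2, 19].

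### 1.3. General noise and general degree

The lower bounds on loops come from the next theorem. It makes no assumption of symmetry, smoothness or identical distribution.

**Theorem 1.4.** *Let $1\le k\le d-2$ and $M\ge1$. There are $\sigma_0>0$ and $C$, depending only on $d$ and $M$, with the following property. Let $0<\sigma\le\sigma_0$, and let $\omega$ be a $k$-form with independent values in $[-\pi,\pi]$, such that $\mathbf E\,\omega(P)^2\le\sigma^2$ for every $k$-cell $P$. Put*

$$p=\sup_P\mathbf P\big(|\omega(P)|\ge\pi/(2d)\big).$$

*Let $S$ be a finitely supported integer $k$-form with $\partial S\ne0$ and $\|\Pi S\|_\infty\le M$. Then there is a function $\Phi$ of finitely many values of $\mathsf d\omega\bmod2\pi$, with $|\Phi|=1$, such that*

$$\big|\mathbf E\big[e^{i\langle\omega,S\rangle}\,\overline\Phi\big]\big|\ge\exp\Big(-\big(\tfrac12\sigma^2+C\sigma^4+C\sigma\sqrt p\big)\|\Pi S\|^2\Big).$$

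If $\omega$ is placed on edges and $\theta$ on vertices, the model with $G=U(1)$ becomes the XY model on the Nishimori line. Theorem 1.4 with $k=1$ then gives the following.

**Corollary 1.5.** *For the XY model on the Nishimori line in $\mathbb Z^d$, $d\ge3$,*

$$\mathbf E\langle\cos(\theta_x-\theta_y)\rangle=1-\beta^{-1}R_{\rm eff}(x,y)+O(\beta^{-2})$$

*as $\beta\to\infty$, uniformly in $x$ and $y$. Here $R_{\rm eff}$ is the effective resistance.*

**Remark.** The lower bound in [11] is $1-C\sqrt{(\log\beta)/\beta}$, and the authors predict that the true deficit has order $1/\beta$. Corollary 1.5 confirms this in infinite volume.

### 1.4. Structure of the paper

Section 2 lifts $\mathsf d\omega\bmod2\pi$ to a real form by a local multiscale rule. Section 3 uses this rule to prove Theorem 1.4. The main step there is to cut space into cubes of varying sizes, each carrying a bounded amount of Coulomb energy, and to stop the rule at the scale of the local cube. The estimation error then has a dependency graph of bounded degree. Proposition 1.1, Theorem 1.2 and Corollary 1.5 are proved in Section 4, and Theorem 1.3 in Section 5.

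**Remark.** Our lower bounds concern averages over the disorder. We do not prove a perimeter law for typical disorder, or away from the Nishimori line.

## 2. Unwrapping the observations

In Sections 2 and 3, $\omega$ is as in Theorem 1.4. Note that $p\le C\sigma^2$, so $p$ is small. A random variable is **visible** if it is a bounded measurable function of finitely many values of $\mathsf d\omega\bmod 2\pi$.

We regard a form as the vector-valued function $f(x)=(f(x,I))_I$, so its support is a subset of $\mathbb Z^d$. Distances and balls $B(x,r)$ refer to the sup norm. Constants $c$ and $C$ may change from line to line. They depend only on $d$, and in Section 3 also on $M$.

### 2.1. Filling small islands

**Lemma 2.1.** *Let $1\le j\le d$, $x\in\mathbb Z^d$ and $\ell\in\mathbb N$. There is a linear map $K_{x,\ell}$ from integer $j$-forms supported in $B(x,\ell)$ to integer $(j-1)$-forms supported in $B(x,\ell+1)$, with the following properties.*

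1. *$\|K_{x,\ell}u\|_1\le d(2\ell+1)\|u\|_1$.*
2. *$\mathsf dK_{x,\ell}u=u$ if $j<d$ and $\mathsf du=0$, or if $j=d$ and the values of $u$ sum to zero.*

*Proof.* Take $x=0$. In one dimension, consider $0$-forms supported in $[-\ell,\ell]$ and $1$-forms supported in $[-\ell-1,\ell]$. For such a $1$-form $u$, put

$$\mathsf hu(y)=-\mathbf 1_{\{y\ge-\ell\}}\sum_{z\ge y}u(z),\qquad \mathsf pu=\Big(\sum_zu(z)\Big)\mathbf 1_{\{-\ell-1\}},$$

and let $\mathsf h$ and $\mathsf p$ vanish on $0$-forms. Then $\mathsf p$ commutes with $\mathsf d$, and $\mathsf{dh}+\mathsf{hd}=\mathrm{id}-\mathsf p$.

The $d$-th tensor power of this complex contains all forms supported in $B(0,\ell)$, and its elements are supported in $B(0,\ell+1)$. With the usual signs for graded tensor products, set

$$K=\sum_{\mu=1}^d\mathsf p^{\otimes(\mu-1)}\otimes\mathsf h\otimes\mathrm{id}^{\otimes(d-\mu)}.$$

Telescoping gives $\mathsf dK+K\mathsf d=\mathrm{id}-\mathsf p^{\otimes d}$. In both cases of (2) we have $\mathsf du=0$ and $\mathsf p^{\otimes d}u=0$, so $\mathsf dKu=u$. Property (1) holds because $\mathsf h$ and $\mathsf p$ have $\ell^1$ operator norms at most $2\ell+1$ and $1$. ∎

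An $\ell$-*island* of a set $A\subset\mathbb Z^d$ is a nonempty $J\subset A$ with $\operatorname{diam}J\le\ell$ and $\operatorname{dist}(J,A\setminus J)>\ell$. For each $y\in J$ we then have $J=A\cap B(y,\ell)$, so distinct islands are disjoint. Let $x(J)$ be the lexicographically first point of $J$. For an integer form $u$, define

$$\mathcal K_\ell u=\sum_JK_{x(J),\ell}(u\mathbf 1_J),$$

where $J$ runs over the $\ell$-islands of $\operatorname{supp}u$. The value $\mathcal K_\ell u(x)$ is determined by $u$ on $B(x,3\ell+1)$, and $\|\mathcal K_\ell u\|_\infty\le C\ell^{d+1}\|u\|_\infty$.

**Lemma 2.2.** *Let $\ell\ge4$, let $q$ be an integer $(k+1)$-form, and set*

$$a=\mathcal K_\ell(\mathsf dq),\qquad b=\mathcal K_{3\ell}(q-a),\qquad q'=q-a-\mathsf db. \tag{2.1}$$

*Then $a(x)$, $b(x)$ and $q'(x)$ are determined by $q$ on $B(x,13\ell)$. If $q'(x)\neq0$, this ball contains two points of $\operatorname{supp}q$ at distance greater than $\ell/2$.*

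*Proof.* The three ranges of dependence are at most $3\ell+2$, $12\ell+3$ and $12\ell+4$. This proves the first assertion. For the second, we may therefore replace $q$ by its restriction to the ball. It remains to show that $q'\equiv0$ whenever $\operatorname{diam}\operatorname{supp}q\le\ell/2$.

In that case the support of $\mathsf dq$ is empty or is a single $\ell$-island. The form $\mathsf dq$ is closed, and its values sum to zero if $k+2=d$. Lemma 2.1 gives $\mathsf da=\mathsf dq$. Hence $q-a$ is closed, and its support has diameter at most $2\ell+2\le3\ell$. Its degree is $k+1<d$, so Lemma 2.1 gives $\mathsf db=q-a$. ∎

### 2.2. Iterating over scales

Removing isolated errors scale by scale goes back to Gács [10]; see also [8] and the decoder of Bravyi and Haah [5]. Here we also keep track of the forms $b$, which the observer cannot see.

Let $[t]\in(-\pi,\pi]$ be the representative of $t$ modulo $2\pi$. Define the integer $(k+1)$-form $q_0$ by

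$$\mathsf d\omega=[\mathsf d\omega]+2\pi q_0. \tag{2.2}$$

Put $\ell_m=100^{m+1}$. Obtain $a_m$, $b_m$ and $q_{m+1}$ from $q_m$ by (2.1) with $\ell=\ell_m$. Then for every $N$,

$$q_0=\sum_{m<N}a_m+\mathsf d\sum_{m<N}b_m+q_N. \tag{2.3}$$

**Lemma 2.3.** *If $p$ is small enough, the following hold for all $m$ and $x$.*

1. *$a_m(x)$ is visible.*
2. *$q_m(x)$ is determined by $\omega$ on $B(x,\ell_m/5)$. Both $a_m(x)$ and $b_m(x)$ are determined by $\omega$ on $B(x,\ell_{m+1}/5)$.*
3. *$\mathbf E|q_m(x)|^2+\mathbf E|b_m(x)|^2\le Cp\,\ell_m^{-d-1}$.*
4. *$\operatorname{Var}\langle\sum_{m<N}b_m,f\rangle\le Cp\|f\|^2$ for every $N$ and every finitely supported $f$.*

*Proof.* By (2.2), $\mathsf dq_0=-\mathsf d[\mathsf d\omega]/2\pi$ is visible. Since $a_m=\mathcal K_{\ell_m}(\mathsf dq_m)$ and $\mathsf dq_{m+1}=\mathsf dq_m-\mathsf da_m$, part (1) follows by induction. So does part (2), because $\ell_m/5+13\ell_m\le\ell_{m+1}/5$.

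Let $p_m=\sup_x\mathbf P(q_m(x)\ne0)$. Each value of $\mathsf d\omega$ is a signed sum of fewer than $2d$ values of $\omega$, so $p_0\le Cp$. By part (2), values of $q_m$ at distance greater than $\ell_m/2$ are independent. Lemma 2.2 now gives

$$p_{m+1}\le(27\ell_m)^{2d}p_m^2\le A^{m+1}p_m^2,\qquad A=2700^{2d}.$$

Equivalently, $A^{m+3}p_{m+1}\le(A^{m+2}p_m)^2$. If $A^2p_0\le1/2$, it follows that

$$p_m\le(A^2p_0)^{2^m}\le Cp\,2^{-2^m}.$$

Also $\mathbf P(b_m(x)\ne0)\le(27\ell_m)^dp_m$. The form $q_0$ is bounded, and step $m$ multiplies sup norms by at most $C\ell_m^{2d+2}$. Hence $|q_m(x)|+|b_m(x)|\le e^{C(m+1)^2}$, and part (3) follows.

Values of $b_m$ at distance greater than $\ell_{m+1}$ are independent. By part (3),

$$\operatorname{Var}\langle b_m,f\rangle\le C\ell_m^d\cdot p\,\ell_m^{-d-1}\|f\|^2.$$

Summing the standard deviations over $m$ proves part (4). ∎

**Corollary 2.4.** *If $p$ is small enough, then for every finitely supported real $(k+1)$-form $g$ there is a visible real variable $\Theta$ with*

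$$\mathbf E\big(\langle\omega,\partial g\rangle-\Theta\big)^2\le Cp\|\partial g\|^2.$$

*Proof.* We may assume $\partial g\neq0$. By (2.2) and (2.3),

$$\langle\omega,\partial g\rangle-\Big\langle[\mathsf d\omega]+2\pi\sum_{m<N}a_m,\,g\Big\rangle=2\pi\Big\langle\sum_{m<N}b_m,\partial g\Big\rangle+2\pi\langle q_N,g\rangle.$$

For large $N$, Lemma 2.3 bounds the variance of the right side by $Cp\|\partial g\|^2$. Take $\Theta$ to be the subtracted term plus the mean of the right side. ∎

## 3. Estimating the flux

We first recall some facts about $\Pi$. At frequency $\xi$, the operator $\mathsf d$ acts as exterior multiplication by $v(\xi)=(e^{i\xi_\mu}-1)_{\mu\le d}$. Hence $\mathsf d\partial+\partial\mathsf d$ is the lattice Laplacian $\Delta$ on each component. Its symbol $|v|^2$ is at most $4d$ and is positive almost everywhere. It follows that $\ker\Pi$ is the closure of $\{\partial g:g\text{ finitely supported}\}$, and that

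$$\Pi=\mathsf d\Delta^{-1}\partial,\qquad\|\partial f\|^2\le4d\|f\|^2,\qquad\widehat\Pi_{II}(\xi)=\sum_{\mu\in I}\frac{|v_\mu(\xi)|^2}{|v(\xi)|^2}. \tag{3.1}$$

Given $S$ as in Theorem 1.4, we can therefore fix a finitely supported real $g$ such that $h=S-\partial g$ satisfies

$$\|h\|^2\le(1+\sigma^2)\|\Pi S\|^2,\qquad\|h\|_\infty\le M+1. \tag{3.2}$$

Since $\partial h=\partial S$ is a nonzero integer form, $\|h\|^2\ge1/(4d)$.

### 3.1. A partition adapted to the energy

A *dyadic cube* is a set $Q=sz+\{0,\dots,s-1\}^d$, where $z\in\mathbb Z^d$ and $s=s(Q)\in\{1,2,4,\dots\}$. Let $Q^{(j)}$ be the set of points within distance $js$ of $Q$. Call $Q$ *light* if $s=1$ or $\|h\mathbf 1_{Q^{(2)}}\|^2<1/(4d)$.

Dyadic subcubes of light cubes are light. Sufficiently large dyadic cubes containing a given point are not light. So the maximal light cubes form a partition $\mathcal Q$ of $\mathbb Z^d$. Distinct $Q,Q'\in\mathcal Q$ are *neighbors* if $Q^{(1)}\cap Q'^{(1)}\ne\emptyset$. Put

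$$\nu_Q=\|h\mathbf 1_Q\|^2+1/s(Q).$$

**Lemma 3.1.** *The sides of neighbors differ by a factor of at most $4$, and each cube has at most $C$ neighbors. Moreover, $\nu_Q\le C$ and $\sum_{Q\in\mathcal Q}\nu_Q\le C\|h\|^2$.*

*Proof.* Suppose that neighbors $Q$ and $Q'$ have sides $s$ and $s'\le s/8$. The dyadic parent $R$ of $Q'$ is not light. Every point of $R^{(2)}$ is within $5s'$ of $Q'$, and hence within $s+7s'\le2s$ of $Q$. Thus $R^{(2)}\subset Q^{(2)}$, which contradicts the lightness of $Q$. The bound on the number of neighbors follows by comparing volumes.

The bound on $\nu_Q$ follows from lightness if $s>1$, and from (3.2) if $s=1$.

Finally, each point lies in $R^{(2)}$ for at most $5^d$ dyadic cubes $R$ of a given side. So at most $5^d\cdot4d\|h\|^2$ cubes of that side fail to be light. Passing to parents, we see that $\mathcal Q$ has at most $C\|h\|^2$ cubes of each side. Therefore $\sum_Q1/s(Q)\le C\|h\|^2$. ∎

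### 3.2. Products of weakly dependent phases

The expectation in Theorem 1.4 is exponentially small, so we must rule out cancellation. We use the polymer criterion of Kotecký and Preiss [14], and include Dobrushin's inductive proof [7]. In a graph, $N[A]$ denotes the set of vertices within distance $1$ of $A$.

**Lemma 3.2.** *Let $(\zeta_v)$ be independent random elements, indexed by the vertices of a finite graph with degrees at most $D$. Let $X_v$ be a real function of $\zeta_v$. Let $r_v$ be a complex function of $(\zeta_u)_{u\in N[v]}$ with $|r_v|\le2$. Suppose that, for some numbers $\nu_v\in[0,1]$,*

$$\mathbf EX_v^2\le\alpha^2\nu_v,\qquad|\mathbf Er_v|+\mathbf E|r_v|^2\le\delta\nu_v.$$

*If $\alpha$ and $\delta$ are small enough in terms of $D$, then*

$$\Big|\mathbf E\prod_ve^{iX_v}(1+r_v)\Big|\ge\exp\Big(-C_D(\delta+\alpha\sqrt\delta)\sum_v\nu_v\Big)\prod_v|\mathbf Ee^{iX_v}|.$$

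*Proof.* Put $Y_v=e^{iX_v}/\mathbf Ee^{iX_v}$, so that $\mathbf EY_v=1$ and $|Y_v|\le2$. Expanding the product gives

$$\Xi:=\mathbf E\prod_vY_v(1+r_v)=\sum_Aw(A),\qquad w(A)=\mathbf E\Big[\prod_{v\in A}r_v\prod_{u\in N[A]}Y_u\Big].$$

A *polymer* is a nonempty vertex set that is connected under steps of length at most $2$. Two polymers are *compatible* if their distance is at least $3$. By independence, $w(A)$ is the product of the weights of the maximal polymers in $A$. Thus $\Xi$ is the sum, over families of pairwise compatible polymers, of the products of their weights.

For a single vertex, the inequality $|e^{it}-1|\le|t|$ and Cauchy–Schwarz give

$$|w(\{v\})|\le2^{D+1}\Big(|\mathbf Er_v|+\|r_v\|_{L^2}\sum_{u\in N[v]}\|X_u\|_{L^2}\Big)\le C_D(\delta+\alpha\sqrt\delta)\sum_{u\in N[v]}\nu_u.$$

Now let $A$ have $t\ge2$ vertices, and put $D'=D^2+1$. Choose distinct $v,v'\in A$. Greedily choose at least $t/D'-2$ further vertices of $A$, at distance at least $3$ from $v$, from $v'$ and from each other. Their factors $r_u$ and the product $r_vr_{v'}$ are jointly independent, and $\mathbf E|r_u|\le\sqrt\delta$. Hence

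$$|w(A)|\le2^{(D+2)t}\,\delta^{1+\frac12(t/D'-2)_+}\sum_{u\in A}\nu_u.$$

At most $(eD')^t$ polymers of size $t$ contain a given vertex. Put $\varepsilon(A)=2|w(A)|e^{|A|}$. For small $\alpha$ and $\delta$, summing over polymers gives

$$\sum_A\varepsilon(A)\le C_D(\delta+\alpha\sqrt\delta)\sum_v\nu_v,\qquad\sum_{A\ni u}\varepsilon(A)\le\frac1{D'}\quad\text{for all }u. \tag{3.3}$$

In particular, $\varepsilon(A)\le1$, and the sum of $\varepsilon(A')$ over polymers $A'$ incompatible with $A$ is at most $|A|$.

For a collection $\mathcal A$ of polymers, let $\Xi(\mathcal A)$ be the sum restricted to families from $\mathcal A$. We show by induction on the size of $\mathcal A$ that $\Xi(\mathcal A)\neq0$ and

$$\big|\log|\Xi(\mathcal A)/\Xi(\mathcal A\setminus\{A\})|\big|\le\varepsilon(A)\qquad\text{for all }A\in\mathcal A.$$

We have $\Xi(\mathcal A)=\Xi(\mathcal A\setminus\{A\})+w(A)\,\Xi(\mathcal A')$, where $\mathcal A'$ consists of the members of $\mathcal A$ compatible with $A$. The induction hypothesis gives $|\Xi(\mathcal A')|\le e^{|A|}\,|\Xi(\mathcal A\setminus\{A\})|$. The inequality $|\log|1+z||\le2|z|$, valid for $|z|\le1/2$, completes the step.

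Removing the polymers one at a time yields $|\Xi|\ge\exp(-\sum_A\varepsilon(A))$. The lemma follows from (3.3). ∎

### 3.3. The estimator

*Proof of Theorem 1.4.* Let $s(x)$ be the side of the cube of $\mathcal Q$ containing $x$, and put $\chi_m(x)=\mathbf 1_{\{s(x)\ge\ell_{m+1}\}}$. Define the integer forms

$$a=\sum_m\chi_ma_m,\qquad b=\sum_m\chi_mb_m,\qquad q=q_0-a-\mathsf db.$$

The sums are finite at each point.

**Claim 3.3.** *Let $Q\in\mathcal Q$ have side $s$. The restrictions of $b$ and $q$ to $Q$ are determined by $\omega$ on $Q^{(1)}$. Moreover,*

$$\mathbf P(q\not\equiv0\text{ on }Q)\le Cp/s,\qquad\operatorname{Var}\langle b,h\mathbf 1_Q\rangle\le Cp\|h\mathbf 1_Q\|^2.$$

Assume the claim for now, and take the visible variable

$$\Phi=\exp\big(i\langle[\mathsf d\omega]+2\pi a,\,g\rangle\big).$$

Since $S=h+\partial g$ and $\mathsf d\omega=[\mathsf d\omega]+2\pi(a+\mathsf db+q)$,

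$$\langle\omega,S\rangle-\langle[\mathsf d\omega]+2\pi a,g\rangle=\langle\omega,h\rangle+2\pi\langle b,S\rangle-2\pi\langle b,h\rangle+2\pi\langle q,g\rangle.$$

Here $\langle b,S\rangle$ is an integer. So, up to a deterministic factor of modulus one,

$$e^{i\langle\omega,S\rangle}\overline\Phi=\prod_Qe^{iX_Q}(1+r_Q),$$

where

$$X_Q=\langle\omega-\mathbf E\omega,h\mathbf 1_Q\rangle,\qquad V_Q=2\pi\langle b-\mathbf Eb,h\mathbf 1_Q\rangle,\qquad r_Q=e^{2\pi i\langle q,g\mathbf 1_Q\rangle-iV_Q}-1.$$

Clearly $\mathbf EX_Q^2\le\sigma^2\nu_Q$. Let $E_Q$ be the event that $q\not\equiv0$ on $Q$. Since $V_Q$ is centered,

$$|\mathbf Er_Q|\le2\mathbf P(E_Q)+\tfrac12\mathbf EV_Q^2,\qquad\mathbf E|r_Q|^2\le4\mathbf P(E_Q)+\mathbf EV_Q^2.$$

By the claim, both quantities are at most $Cp\,\nu_Q$. These bounds do not involve the size of $g$.

Let $\zeta_Q$ be the restriction of $\omega$ to $Q$. The set $Q^{(1)}$ is covered by $Q$ and its neighbors. We apply Lemma 3.2 to the finite graph formed by the cubes that meet $\operatorname{supp}g\cup\operatorname{supp}h$, together with their neighbors. After dividing the $\nu_Q$ by a constant, its hypotheses hold with $\alpha=C\sigma$ and $\delta=Cp$. Using Lemma 3.1 and $|\mathbf Ee^{it\omega(P)}|\ge1-\sigma^2t^2/2$, we obtain

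$$\big|\mathbf E[e^{i\langle\omega,S\rangle}\overline\Phi]\big|\ge e^{-C(p+\sigma\sqrt p)\|h\|^2}\prod_P\Big(1-\tfrac12\sigma^2h(P)^2\Big).$$

Now $p\le C\sigma\sqrt p$, and $\log(1-t)\ge-t-t^2$ for $0\le t\le1/2$. The theorem follows from (3.2). ∎

*Proof of Claim 3.3.* Let $x\in Q$, and let $y$ be $x$ or one of the points $x+e_\mu$. Lemma 3.1 gives $s/4\le s(y)\le4s$.

The value $q_0(x)$ depends on $\omega$ within distance $1$ of $x$. By Lemma 2.3(2), $a(x)$ depends on $\omega$ within distance $s/5$ of $x$. The sum defining $b(y)$ is empty unless $s(y)\ge10^4$. When it is not empty, $b(y)$ depends on $\omega$ within distance $4s/5+1\le s$ of $x$. This proves the first assertion.

Let $N$ be the number of $m\geq 0$ with $\ell_{m+1}\le s$, so that $s<100\ell_N$. On $Q$ we have $b=\sum_{m<N}b_m$, and Lemma 2.3(4) gives the variance bound. By (2.3),

$$q(x)=q_N(x)+\sum_m\mathsf d\big((\mathbf 1_{\{m<N\}}-\chi_m)\,b_m\big)(x).$$

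Because $s/4\le s(y)\le4s$, only $m=N-1$ and $m=N$ can contribute. All these forms are integer valued, so Lemma 2.3(3) gives $\mathbf P(q(x)\ne0)\le Cp\,s^{-d-1}$. Sum this over the $s^d$ points of $Q$. ∎

## 4. The Coulomb phase of the $U(1)$ theory

### 4.1. Wilson loops

*Proof of Proposition 1.1.* A box is contractible. So the closed $G$-valued $2$-forms in $\Lambda$ are exactly the forms $\mathsf d\theta$, and $\mathsf d$ carries Haar measure to the Haar measure of this subgroup.

Let $\mathcal G_\Lambda$ be generated by $\mathsf d\omega\bmod2\pi$ on the cells of $\Lambda$. Conditioning on $\mathcal G_\Lambda$ fixes the coset of $\omega|_\Lambda$. On that coset, the conditional density is proportional to $\exp(\beta\sum_P\cos\omega(P))$. Thus $\langle u(F)\rangle_\Lambda=\mathbf E[u(\omega)\mid\mathcal G_\Lambda]$, and martingale convergence gives the limit.

Since $W_\gamma=e^{-i\langle\omega,S\rangle}e^{i\langle F,S\rangle}$, we get $\langle W_\gamma\rangle=e^{-i\langle\omega,S\rangle}\,\mathbf E[e^{i\langle\omega,S\rangle}\mid\mathcal G]$. This implies (1.1). ∎

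We need two estimates. First, for all $G$ and all $\beta\ge1$,

$$\mathbf E\,\omega(P)^6\le C\beta^{-3},\qquad\text{and hence}\qquad\mathbf E\,\omega(P)^2\le C\beta^{-1},\quad p\le C\beta^{-3}. \tag{4.1}$$

This follows from $2w^2/\pi^2\le1-\cos w\le w^2/2$ on $[-\pi,\pi]$. For $\mathbb Z_n$, compare sums with integrals when $\tau^2\beta\le1$. Otherwise, keep only the term $w=0$ in the normalizing sum.

Second, the kernel of $\Delta^{-1}$ is at most $C(1+|x|)^{2-d}$; see [15, Section 4.3]. For $d\ge4$ this is summable along a line, so $\|\Delta^{-1}\gamma\|_\infty\le C$ for every rectangular loop $\gamma=\partial S$. By (3.1),

$$\|\Pi S\|_\infty\le C,\qquad\frac{|\gamma|}{4d}\le\mathcal E(\gamma)=\langle\gamma,\Delta^{-1}\gamma\rangle\le C|\gamma|. \tag{4.2}$$

*Proof of part (1) of Theorem 1.2.* For $G=U(1)$, Laplace's method gives $\mathbf E\,\omega(P)^2=\beta^{-1}+O(\beta^{-2})$. By (1.1), Cauchy–Schwarz, Theorem 1.4, (4.1) and (4.2),

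$$\mathbf E\langle W_\gamma\rangle\ge\big|\mathbf E[e^{i\langle\omega,S\rangle}\overline\Phi]\big|^2\ge\exp\big(-(\beta^{-1}+C\beta^{-2})\mathcal E(\gamma)\big).$$

For the upper bound we use the complex translation of [12, 16]. Let $\phi$ be a finitely supported real $1$-form. For $\Lambda$ large, replace $\theta$ by $\theta+i\phi/\beta$ in the numerator of $\langle W_\gamma\rangle_\Lambda$. Since $\operatorname{Re}\cos(x+iy)\le\cos x+\cosh y-1$, every $\omega$ satisfies

$$|\langle W_\gamma\rangle_\Lambda|\le\exp\Big(-\beta^{-1}\langle\mathsf d\phi,S\rangle+\beta\sum_P\big(\cosh(\beta^{-1}\mathsf d\phi(P))-1\big)\Big).$$

Let $\Lambda\uparrow\mathbb Z^d$, and then let $\mathsf d\phi\to\Pi S$ in $\ell^2$. By (4.2),

$$|\langle W_\gamma\rangle|\le\exp\big(-(\tfrac12\beta^{-1}-C\beta^{-3})\mathcal E(\gamma)\big).$$

Squaring and using (1.1) finishes the proof. ∎

*Proof of Corollary 1.5.* The two preceding proofs apply with all degrees lowered by one. Take $S$ to be a path from $y$ to $x$. Then $\Pi S$ is the unit current flow, so $\|\Pi S\|_\infty\le1$ and $\|\Pi S\|^2=R_{\rm eff}(x,y)\le C$. These bounds replace (4.2). ∎

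### 4.2. Correlations of the field strength

For a finitely supported real $2$-form $f$, put

$$Tf=\langle\sin\omega,f\rangle-\mathbf E\big[\langle\sin\omega,f\rangle\mid\mathcal G\big].$$

By Proposition 1.1,

$$\langle f,\Gamma f\rangle=\mathbf E(Tf)^2\le\mathbf E[\sin^2\omega(P)]\,\|f\|^2.$$

So $T$ extends continuously to $\ell^2$. The next lemma holds for every $G$, with constants independent of $G$.

**Lemma 4.1.** *Let $d\ge4$ and let $\beta$ be large.*

1. *If $\Pi f=0$, then $\mathbf E(Tf)^2\le C\beta^{-3}\|f\|^2$.*
2. *Suppose that $\mathbf E(Tf)^2\ge c_1\beta^{-1}\|f\|^2$ whenever $\Pi f=f$. If $\beta$ is large in terms of $c_1>0$, the model is massless.*

*Proof.* For part (1) it suffices to take $f=\partial g$. By (4.1), $\operatorname{Var}\langle\sin\omega-\omega,f\rangle\le C\beta^{-3}\|f\|^2$. Together with Corollary 2.4, this gives a visible variable within mean square distance $C\beta^{-3}\|f\|^2$ of $\langle\sin\omega,f\rangle$. The conditional expectation is at least as close.

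For part (2), fix a pair $I$ of directions. Suppose that $\Gamma_0(x)=\Gamma((0,I),(x,I))$ is summable, so that $\widehat\Gamma_0$ is continuous. Given $\xi\ne0$, take real unit vectors $f\in\ell^2$, carried by the cells $(x,I)$, whose Fourier transforms concentrate at $\pm\xi$. Then

$$\mathbf E(Tf)^2\to\widehat\Gamma_0(\xi),\qquad\|\Pi f\|^2\to\widehat\Pi_{II}(\xi).$$

By (3.1), the second limit is $1$ if $\xi$ lies on an axis belonging to $I$, and $0$ if $\xi$ lies on any other axis. Hence $\widehat\Gamma_0\ge c_1\beta^{-1}$ on one punctured axis, while $\widehat\Gamma_0\le C\beta^{-3}$ on another. For large $\beta$ this contradicts continuity at the origin. ∎

*Proof of part (2) of Theorem 1.2.* Let $u$ be bounded and $\mathcal G$-measurable, and let $\phi$ be finitely supported. The shift $\omega\mapsto\omega+t\,\mathsf d\phi$ preserves $u$. It also preserves Haar measure on the finitely many coordinates that it changes. Hence

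$$\mathbf E\Big[u\exp\Big(\beta\sum_P\big(\cos(\omega+t\,\mathsf d\phi)(P)-\cos\omega(P)\big)\Big)\Big]=\mathbf Eu.$$

Differentiating at $t=0$ gives $\mathbf E[\langle\sin\omega,\mathsf d\phi\rangle\mid\mathcal G]=0$.

Therefore $T\Pi f=\langle\sin\omega,\Pi f\rangle$. This variable is orthogonal to $\langle\sin\omega,f-\Pi f\rangle$ and to $L^2(\mathcal G)$, and hence to $T(f-\Pi f)$. So

$$\langle f,\Gamma f\rangle=\mathbf E[\sin^2\omega(P)]\,\|\Pi f\|^2+\mathbf E\big(T(f-\Pi f)\big)^2.$$

Since $\mathbf E\sin^2\omega(P)=\beta^{-1}+O(\beta^{-2})$, both assertions follow from Lemma 4.1. ∎

## 5. Three phases of the $\mathbb Z_n$ theory

Part (1) of Theorem 1.3 follows from (1.1), Theorem 1.4, (4.1) and (4.2).

For part (2), infinitesimal shifts of $\omega$ are no longer available. We instead apply Sections 2 and 3 to a second noise, which lives in Fourier space. The principle that correctability in one basis implies ignorance in the conjugate basis is familiar from quantum cryptography [20]. We use it only through finite-dimensional linear algebra.

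### 5.1. The dual noise

Put $\eta=\tau\sqrt\beta$. The assumption $\beta\le cn^2$ makes $\eta$ as small as we wish.

Let $\psi\in\ell^2(\mathbb Z_n)$ be the square root of the law of $\omega(P)$. Let $U$ be the shift, $Uf(w)=f(w+\tau)$. Write $U=e^{i\Omega}$, where $\Omega$ is self-adjoint with eigenvalues in $\tau\mathbb Z\cap(-\pi,\pi]$. The **dual noise** $\tilde\omega$ is a $2$-form with i.i.d. values, distributed according to the spectral measure of $\Omega$ in the vector $\psi$.

**Lemma 5.1.** *If $\beta\ge1$ and $\eta\le1$, then $\mathbf E\,\tilde\omega(P)^6\le C\eta^6$.*

*Proof.* Since $|t|\le\frac\pi2|e^{it}-1|$ on $[-\pi,\pi]$, it suffices to bound $\|(U-1)^3\psi\|^2$. Write $\psi=A\varphi$, where $\varphi(w)=e^{-\beta(1-\cos w)/2}$. At least $1/\eta$ points of $\mathbb Z_n$ satisfy $|w|\le\beta^{-1/2}$, so $A^2\le C\eta$.

For $|w|\le\pi$ we have $|\varphi'''(w)|\le C\beta^{3/2}e^{-c\beta w^2}$. Since $\tau\le\beta^{-1/2}$, it follows that

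$$|(U-1)^3\varphi(w)|\le\tau^3\max_{[w,w+3\tau]}|\varphi'''|\le C\eta^3e^{-c\beta w^2}.$$

Square this and use $\sum_{w\in\mathbb Z_n}e^{-c\beta w^2}\le C/\eta$. ∎

Define $(\star f)(x,I^c)=\pm f(-x,I)$, with the signs of the Hodge star. This isometry identifies the dual lattice with $\mathbb Z^4$, and satisfies $\mathsf d\star=\pm\star\partial$ and $\partial\star=\pm\star\mathsf d$. In these coordinates, $\star S^*$ is the flat surface spanning $\gamma$.

By Lemma 5.1, Theorem 1.4 and Corollary 2.4 apply to the $2$-form $\star\tilde\omega$, with $\sigma\le C\eta$ and $p\le C\eta^6$. The visible variables for this noise are the functions of finitely many values of $\partial\tilde\omega\bmod2\pi$.

We work in the tensor product of copies of $\ell^2(\mathbb Z_n)$, indexed by a finite set of plaquettes that includes all those under discussion. Let $\Psi=\bigotimes\psi$. Functions of $\omega$ act by multiplication, and their expectations in $\Psi$ are the usual ones. The operators $\Omega(P)$ commute, and their joint law in $\Psi$ is the law of $\tilde\omega$.

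**Lemma 5.2.** *Every function of finitely many values of $\partial\Omega\bmod2\pi$ commutes with multiplication by every $\mathcal G_\Lambda$-measurable function.*

*Proof.* By Fourier expansion on a power of $\mathbb Z_n$, the first function is a linear combination of operators $e^{i\langle\partial\Omega,u\rangle}=e^{i\langle\Omega,\mathsf du\rangle}$, with $u$ an integer $1$-form. Such an operator translates $\omega$ by $\tau\,\mathsf du$, which leaves $\mathsf d\omega\bmod 2\pi$ unchanged. ∎

### 5.2. The intermediate phase

*Proof of part (2) of Theorem 1.3.* Let $\mu_\Lambda$ be the law of $\mathsf d\omega\bmod2\pi$ on the cells of $\Lambda$. By the proof of Proposition 1.1, $Z_\Lambda(\omega)$ is proportional to $\mu_\Lambda(\mathsf d\omega)$. Hence

$$\mathbf E\sqrt{Z_\Lambda(\omega+\tau S^*)/Z_\Lambda(\omega)}=\sum_z\sqrt{\mu_\Lambda(z)\,\mu_\Lambda(z+\tau\,\mathsf dS^*)}. \tag{5.1}$$

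This is a Hellinger affinity. As $\Lambda$ grows, it decreases to the affinity between the laws of $\mathsf d\omega$ and $\mathsf d\omega+\tau\,\mathsf dS^*$, taken modulo $2\pi$, on all of $\mathbb Z^4$. So $H_\gamma$ is well defined.

Theorem 1.4 and (4.2) provide a function $\Phi$ of finitely many values of $\partial\tilde\omega\bmod2\pi$, with $|\Phi|=1$, such that

$$e^{-C\eta^2|\gamma|}\le\big|\mathbf E[\overline\Phi\,e^{i\langle\tilde\omega,S^*\rangle}]\big|=\big|\big\langle\Psi,\,\Phi(\Omega)^*e^{i\langle\Omega,S^*\rangle}\Psi\big\rangle\big|.$$

Let $\mathbf 1_z$ be multiplication by the indicator that $\mathsf d\omega=z$ modulo $2\pi$ in $\Lambda$. By Lemma 5.2, the unitary $\Phi(\Omega)$ commutes with each $\mathbf 1_z$. The right side is therefore at most

$$\sum_z\|\mathbf 1_z\Psi\|\,\|\mathbf 1_ze^{i\langle\Omega,S^*\rangle}\Psi\|,$$

which equals (5.1). This proves the bound on $H_\gamma$.

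For masslessness we check the hypothesis of Lemma 4.1(2). Let $f=\mathsf d\phi\neq0$, with $\phi$ finitely supported, and define the self-adjoint operators

$$X=\langle\sin\omega,f\rangle,\qquad X'=\mathbf E[X\mid\mathcal G_\Lambda],\qquad Y=\langle\sin\Omega,f\rangle.$$

Since $\psi$ is real, $\mathbf E\sin\tilde\omega(P)=0$. By Lemma 5.1, $\|Y\Psi\|\le C\eta\|f\|$ and $\operatorname{Var}\langle\sin\tilde\omega-\tilde\omega,f\rangle\le C\eta^6\|f\|^2$.

Apply Corollary 2.4 to $\star\tilde\omega$ and $\star f=\pm\partial\star\phi$, and adjust the result by a constant. We get a real function $\Theta$ of finitely many values of $\partial\Omega\bmod2\pi$ with

$$\|(Y-\Theta)\Psi\|\le C\eta^3\|f\|,\qquad\|\Theta\Psi\|\le C\eta\|f\|. \tag{5.2}$$

Also $\|X\Psi\|\le C\beta^{-1/2}\|f\|$, by (4.1).

Operators at different plaquettes commute, and $\sin\Omega=(U-U^*)/2i$. A direct computation gives

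$$|\langle\Psi,[X,Y]\Psi\rangle|=2\sin(\tau/2)\,\Big|\sum_w\psi(w)\psi(w+\tau)\cos(w+\tau/2)\Big|\,\|f\|^2.$$

The sum is at least

$$\mathbf E\cos\omega(P)-\tau/2-\|(U-1)\psi\|\ge1-C\beta^{-1}-C\eta.$$

So the commutator has modulus at least $\frac\tau2\|f\|^2$.

By Lemma 5.2, $X'$ commutes with $\Theta$. For self-adjoint $A$ and $B$ we have $|\langle\Psi,[A,B]\Psi\rangle|\le2\|A\Psi\|\|B\Psi\|$. Using this twice, with (5.2) and $\beta^{-1/2}\eta=\tau$, we find

$$2\|(X-X')\Psi\|\,\|\Theta\Psi\|\ge|\langle\Psi,[X,\Theta]\Psi\rangle|\ge\Big(\frac\tau2-C\tau\eta^2\Big)\|f\|^2\ge\frac\tau4\|f\|^2.$$

Thus $\mathbf E(X-X')^2\ge c\,\tau^2\eta^{-2}\|f\|^2=c\,\beta^{-1}\|f\|^2$. Letting $\Lambda\uparrow\mathbb Z^4$ gives the same bound for $\mathbf E(Tf)^2$. By continuity it holds on the whole range of $\Pi$, and Lemma 4.1 applies. ∎

### 5.3. The two outer phases

Let $\gamma$ be a rectangular loop of area $A$, and fix one of its edges. Two plaquettes are adjacent if they share an edge. A *patch* is a connected set of $A$ plaquettes, one of which contains the fixed edge. There are at most $C^A$ patches.

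**Lemma 5.3.** *If a $2$-form $S'$ with coefficients in $\mathbb Z$ or $\mathbb Z/n\mathbb Z$ satisfies $\partial S'=\gamma$, then $S'$ is nonzero on every plaquette of some patch.*

*Proof.* Consider the plaquettes on which $S'$ is nonzero, and restrict $S'$ to their connected component at the fixed edge. The boundary of this restriction is a cycle, and it is a nonzero restriction of $\gamma$. So it equals $\gamma$.

If the component is infinite, we are done. Otherwise, project onto the plane of $\gamma$. The result is a finite planar chain with boundary $\gamma$, which must be the flat surface. Hence the component has at least $A$ plaquettes. ∎

*Proof of part (3) of Theorem 1.3.* The density of $\omega(P)$ is at least $e^{-2\beta}$. We can therefore mark plaquettes independently, with probability $1-e^{-2\beta}\le2\beta$, so that $\omega$ is uniform on the unmarked ones.

Condition on $\mathcal G_\Lambda$, on the marks and on the marked values. Then $\omega|_\Lambda$ is uniform on a coset of the group of closed forms that vanish on the marked plaquettes. The conditional mean of $e^{i\langle\omega,S\rangle}$ is zero unless $S$ annihilates this group. By duality, that requires $S=S'+\partial g$, with coefficients in the dual group of $G$ and with $S'$ carried by marked plaquettes. Lemma 5.3, Jensen's inequality and (1.1) now give

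$$\mathbf E\langle W_\gamma\rangle\le(C\beta)^A,$$

which is the first assertion.

For the second, let $\kappa$ be one minus the total variation distance between the laws of $\mathsf d\omega$ and $\mathsf d\omega+\tau\,\mathsf dS^*$, taken modulo $2\pi$. Cauchy–Schwarz gives $H_\gamma^2\le2\kappa$. Couple two copies $\omega,\omega'$ of the disorder so that $\mathsf d\omega'=\mathsf d\omega+\tau\,\mathsf dS^*$ modulo $2\pi$ with probability $\kappa$.

On that event, $\star(\omega'-\omega)/\tau$ has boundary $\gamma$ modulo $n$. By Lemma 5.3, one of $\star\omega$ and $\star\omega'$ is nonzero on at least half of some patch. Therefore

$$\kappa\le2\,(2C)^A\,\mathbf P(\omega(P)\ne0)^{A/2}.$$

Finally, $\mathbf P(\omega(P)\ne0)\le2\sum_{j\ge1}e^{-8\beta j^2/n^2}$. This is as small as we wish when $\beta/n^2$ is large, and so $H_\gamma\le e^{-A}$. ∎
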